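# Locality Sensitive Hashing in Hyperbolic Space at All Radii Simultaneously

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Gao, Lu, Luo and Xin constructed locality sensitive hash (LSH) families with exponent $\rho\le 1/c$ in the hyperbolic plane and $\rho\le 1.59/c$ in $\mathbb H^d$. They proved a lower bound of $1/c^2$ and asked to close the gap. Their families do not depend on the near-neighbor radius $r$. We show that for families with this property, both ends of the gap are correct, for different values of $c$.

In high dimension, the best exponent that one family can guarantee for all radii above an arbitrarily small cutoff is exactly $1/c$ for $1<c<2$, and exactly $1/c^2$ for $c\ge\sqrt{41}/3\approx2.134$. In between it is within a factor $28/27$ of $1/c^2$, and it is strictly larger than $1/c^2$ at $c=2$. If the radius is known up to a factor of two, the optimum is $1/c$ for all $c<2$ and $1/c^2$ for all $c\ge2$. For $c<2$, the lower bound has a version in the plane, and the optimal exponent $1/c$ extends to complex and quaternionic hyperbolic spaces.

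## 1 Introduction

Locality sensitive hashing, introduced by Indyk and Motwani [12], is a standard tool for approximate nearest neighbor search (ANNS) in high dimension. Its cost is governed by an exponent $\rho$ that depends on the approximation factor $c$. The optimal exponent is $1/c$ in Hamming space and $1/c^2$ in Euclidean space [1, 12, 17].

Hyperbolic space is a common host for hierarchical data, and the study of LSH in it was started by Deng, Gao, Lu, Luo and Xin [9]. They cut $\mathbb H^2$ by a random geodesic to get $\rho\le1/c$, and project $\mathbb H^d$ to $\mathbb H^2$ to get $\rho\le1.59/c$. They also transfer the Euclidean lower bound $1/c^2$ at small radii.

The families of [9] depend on a ball containing the data, but not on $r$ or $c$. This is useful when the distance from a query to its neighbor is unknown, since one set of hash values then serves many radii, as in LSH forests [4]. Hyperbolic space has no dilations, so it is not clear that a good exponent at one radius can be kept at another. We study how small the exponent of a single family can be across radii.

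### 1.1 LSH Framework

**Definition 1.** A *hash family* on a metric space is a random function $h$ into a countable set. Let $p_1(r)$ be the infimum of $\Pr[h(p)=h(q)]$ over pairs at distance at most $r$. Let $p_2(t)$ be its supremum over pairs at distance at least $t$. Put
$$a(r)=\log\frac1{p_1(r)},\qquad b(t)=\log\frac1{p_2(t)},\qquad \rho(r,c)=\frac{a(r)}{b(cr)},$$
with $\rho(r,c)=\infty$ if $a(r)=\infty$ or $b(cr)=0$.

Thus the family is $(r,cr,p_1(r),p_2(cr))$-sensitive, and $\rho(r,c)$ is the usual exponent. The functions $a$ and $b$ are nondecreasing, and $b\le a$.

In a fixed dimension one can make $p_2=0$ at the price of a $p_1$ that is exponentially small in $d$. As in [17], this has to be excluded, so we ask for probabilities that do not depend on $d$.

**Definition 2.** A *scheme* consists of a hash family on the whole of $\mathbb H^d$ for every $d\ge2$. For a scheme, the infimum $p_1$ and the supremum $p_2$ are also taken over $d$. With infima over all schemes, define
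$$\rho_{\rm all}(c)=\sup_{r_0>0}\ \inf\ \sup_{r\ge r_0}\rho(r,c),\qquad 
\rho_{\rm oct}(c)=\sup_{R>0}\ \inf\ \sup_{R/2\le r\le R}\rho(r,c).$$

For $\rho_{\rm all}$, one family must serve every radius above a cutoff. For $\rho_{\rm oct}$, it must serve one octave of radii. Clearly $\rho_{\rm oct}\le\rho_{\rm all}$.

The cutoff is needed even on a line. If $\rho(r,c)\le\lambda<1$ for all $r>0$, then $a(r)\le\lambda a(cr)$, so $p_1(r)\to1$ as $r\to0$. A union bound along a geodesic gives $1-p_2(cr)\le\lceil c\rceil(1-p_1(r))$, and hence $\lambda\ge1/\lceil c\rceil$.

### 1.2 Our Results and Techniques

**Theorem 3.**

(a) If $1<c<2$, then $\rho_{\rm all}(c)=\rho_{\rm oct}(c)=1/c$.

(b) If $c\ge2$, then $\rho_{\rm oct}(c)=1/c^2$.

(c) If $c\ge\sqrt{41}/3$, then $\rho_{\rm all}(c)=1/c^2$.

(d) If $2\le c<\sqrt{41}/3$, then $1/c^2\le\rho_{\rm all}(c)\le\frac{28}{27}\cdot\frac1{c^2}$. There is a $\delta>0$ such that the first inequality is strict for $2\le c\le2+\delta$.

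The theorem follows from finer bounds, stated in terms of
$$\rho_{\rm inv}(r,c)=\frac{\log\cosh r}{\log\cosh cr},\qquad \rho_{\rm hor}(r,c)=\frac{\sinh^2r}{2(\cosh cr-1)}=\frac{\sinh^2 r}{4\sinh^2(cr/2)}.$$
By convexity, $\rho_{\rm inv}<1/c$ always, and $\rho_{\rm hor}\le1/c^2$ when $c\ge2$. Moreover, $\rho_{\rm inv}\to1/c$ as $r\to\infty$, and $\rho_{\rm hor}\to1/c^2$ as $r\to0$.

Our first construction attaches a Gaussian measure to each point and draws consistent samples from these measures.

**Theorem 4.** For all $\varepsilon,r_0>0$ there is a scheme, with collision probability depending only on distance, such that $\rho(r,c)\le(1+\varepsilon)\rho_{\rm inv}(r,c)$ for all $r\ge r_0$ and $c>1$. The same holds in complex and quaternionic hyperbolic spaces.

The second construction is not invariant under isometries. It cuts the space into slabs between horospheres and applies a Euclidean hash in each slab. That alone would not separate points lying almost vertically above one another. We separate them by a random projection whose offset depends on the height.

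**Theorem 5.** For all $\varepsilon,r_0>0$ there is a scheme such that, for all $r\ge r_0$,
$$\rho(r,c)\le(1+\varepsilon)\tfrac{28}{27}\,\rho_{\rm hor}(r,c)\quad\text{for all }c>1,\qquad \rho(r,c)\le\frac{1+\varepsilon}{c^2}\quad\text{for all }c\ge\frac{\sqrt{41}}3 .$$

For $c>2$, this exponent tends to zero exponentially fast in $r$. The two constructions are matched in complementary ranges.

**Theorem 6.** Every scheme satisfies the following.

(a) If $\cosh cR\le\cosh^2R$, then $\displaystyle\sup_{R/2\le r\le R}\rho(r,c)/\rho_{\rm inv}(r,c)\ge1$.

(b) If $\cosh cr\ge\cosh^2r$, then $\rho(r,c)\ge\rho_{\rm hor}(r,c)$.

Part (b) applies whenever $c\ge2$. In that range, the single scheme of Theorem 5 is therefore within a factor $(1+\varepsilon)28/27$ of any scheme tuned to a given $r$ and $c$.

Part (a) uses a whole octave of radii, and it explains the threshold $2$. Many points at a large distance $r$ from a center can be at distance almost $2r$ from each other. So $b$ cannot grow faster than linearly between $cr$ and $2r$, whereas an exponent below $1/c$ needs faster than linear growth between $r$ and $cr$. The argument also works in the plane.

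**Theorem 7.** Let $1<c<2$ and $R\ge2$. Consider any hash family on a disk of radius $R$ in $\mathbb H^2$, and put $D=2(a(R)+\log R)$. If $D\le(2-c)R$, then
$$\sup_{R/2\le r\le R}\rho(r,c)\ \ge\ \frac1{c\,(1+\frac1{2R})(1+\frac DR)} .$$

The right side tends to $1/c$ as $R\to\infty$, provided $p_1(R)=e^{-o(R)}$. In this sense, the planar construction of [9] is optimal for $c<2$.

### 1.3 Related Work on ANNS in Hyperbolic Spaces

The closest work is [9]. On a bounded ball, its constant $1.59$ can already be removed by the Crofton formula for hyperplanes in $\mathbb H^d$ [18]. So the main new content of Theorem 3(a) is the lower bound. The kernels $\log\cosh d_{\mathbb H}$ and $(\cosh d_{\mathbb H})^{-m}$ behind Theorem 4 go back to Faraut and Harzallah [10].

Wu and Charikar [19] reduce hyperbolic ANNS to Euclidean ANNS by letting a query probe several spherical shells. Our slabs are a horospherical counterpart of their shells. Their reduction is not a hash family, and our lower bounds concern hash families only. Data structures for bounded dimension or bounded local geometry appear in [13, 15].

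Several of our tools come from earlier work.

- Consistent sampling is due to Kleinberg and Tardos [14]. We use it in the form analyzed by Moulton and Jiang [16].
- Our Euclidean hash is a variant of ball carving and Gaussian LSH [1, 2].
- Quantized projections are from Datar et al. [8]. Aumüller et al. [3] shifted them in order to repel close points.
- Lemma 14 is a second moment argument of the kind used in [7].
- Lemma 15 extends the log-convexity argument of O'Donnell, Wu and Zhou [17] to two horospheres.

Hashing with a prescribed collision probability at every distance is studied for other spaces in [3, 6, 11].

## 2 Isometry-Invariant Hashing for $\mathbb H^d$

Take a unit-rate Poisson process on $\mathbb R^n\times(0,\infty)$, with its points enumerated. For a positive probability density $f$ on $\mathbb R^n$, let $S(f)$ be the index of the point $(v,\tau)$ that minimizes $\tau/f(v)$.

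**Lemma 8.** Let $f,g$ be positive densities and $B=\int\sqrt{fg}$. Let $\Delta$ be the mean of $\frac12|\log(f/g)|$ under the density $\sqrt{fg}/B$. Then
$$\tfrac12Be^{-\Delta}\le\Pr[S(f)=S(g)]\le B .$$

*Proof.* Put $V(v)=\int\max\{f(v')/f(v),\,g(v')/g(v)\}\,dv'$. A point at $(v,\tau)$ is selected for both densities exactly when a certain region of volume $\tau V(v)$ is empty. By the Mecke formula, the collision probability is $\int dv/V(v)$.

Since $1/\min(f,g)\le V\le2/\min(f,g)$, this lies between $\frac12\int\min(f,g)$ and $\int\min(f,g)$. Finally, $\min(f,g)=\sqrt{fg}\,e^{-|\log(f/g)|/2}$, so Jensen's inequality gives $Be^{-\Delta}\le\int\min(f,g)\le B$. ∎

**Corollary 9.** On every Euclidean space there is a hash family $E$ such that, with $\ell=\|x-y\|$,
$$\tfrac12e^{-\ell^2/2-\ell}\le\Pr[E(x)=E(y)]\le e^{-\ell^2/2}.$$

*Proof.* Apply $S$ to the density of $\mathcal N(2x,I)$. Here $B=e^{-\ell^2/2}$. Under $\sqrt{fg}/B$, the variable $\log(f/g)$ has law $\mathcal N(0,4\ell^2)$, so $\Delta\le\ell$. ∎

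Let $\mathbb K$ be the reals, the complex numbers or the quaternions. Equip $\mathbb K^{d+1}$ with the form $\langle v,v'\rangle=-\bar v_0v'_0+\sum_{i\ge1}\bar v_iv'_i$. A point of hyperbolic space over $\mathbb K$ is a vector $p$ with $\langle p,p\rangle=-1$, taken up to a unit scalar. Distances are given by $\cosh d_{\mathbb H}(p,q)=|\langle p,q\rangle|$. The quadratic form
$$Q_p(v)=\langle v,v\rangle+2|\langle p,v\rangle|^2$$
is positive definite.

> **Invariant hash, with an integer parameter $N$.**
> 1. Let $f_p$ be the probability density on $(\mathbb K^{d+1})^N$ proportional to $\prod_{j=1}^N e^{-Q_p(v^{(j)})/2}$.
> 2. Output $h(p)=S(f_p)$.

*Proof of Theorem 4.* Let $d_{\mathbb H}(p,q)=t$. Linear maps that preserve the form also preserve Lebesgue measure, and they act transitively on pairs at distance $t$. So we may take $p$ and $q$ to be $(\cosh\frac t2,\pm\sinh\frac t2,0,\dots,0)$. With $\xi_\pm=(v_0\pm v_1)/\sqrt2$,
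$$Q_p=e^{-t}|\xi_+|^2+e^{t}|\xi_-|^2+\sum_{i\ge2}|v_i|^2,\qquad Q_q=e^{t}|\xi_+|^2+e^{-t}|\xi_-|^2+\sum_{i\ge2}|v_i|^2 .$$

Put $m=N\dim_{\mathbb R}\mathbb K$. Under $\sqrt{f_pf_q}/B$, the $2m$ real coordinates of the $\xi_\pm$ are independent centered Gaussians of variance $1/\cosh t$, and $B=(\cosh t)^{-m}$. Under the same density, $\log(f_p/f_q)$ is $\tanh t$ times a difference of two independent $\chi^2_m$ variables. That difference has variance $4m$, so $\Delta\le\sqrt m$. Lemma 8 gives
$$a(r)\le m\log\cosh r+\sqrt m+\log2,\qquad b(t)\ge m\log\cosh t .$$
Choose $N$ so large that $\sqrt m+\log 2\le\varepsilon m\log\cosh r_0$. ∎

## 3 Horospherical Hashing for $\mathbb H^d$

We now use the half-space model, with points $(z,x)\in\mathbb R_{>0}\times\mathbb R^{d-1}$. Two points at heights $z,w$ and horizontal distance $\ell$ are at hyperbolic distance $t$, where
$$\cosh t-1=\frac{\ell^2}{2zw}+H,\qquad H=\frac{(w-z)^2}{2zw}=\cosh\Big(\log\frac wz\Big)-1. \tag{1}$$
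Dilations $(z,x)\mapsto(\lambda z,\lambda x)$ are isometries. For $w\ge1$, define the offset
$$\theta(w)=\tfrac12(w-1)\sqrt{1-1/w}.$$

> **Horospherical hash, with parameters $T\ge1$ and $\eta$, where $1/\eta$ is a positive integer.**
>
> *Random choices.*
> 1. Draw $\mu$ uniformly from $\{0,\eta,2\eta,\dots,1\}$.
> 2. Draw a positive integer $W$ with $\Pr[W=n+1\mid\mu]=2^{-n-1}e^{-(1-\mu)T(\cosh\eta n-1)}$ for $n\ge1$. The remaining probability, which is at least $1/2$, goes to $W=1$.
> 3. Cut $\mathbb Z$ into blocks of $W$ consecutive integers, with a uniformly random shift.
> 4. Independently, draw $E$ from Corollary 9, a standard Gaussian vector $g\in\mathbb R^{d-1}$, and a uniform $U\in[0,1]$.
>
> *Hashing a point $(z,x)$.*
>
> 5. Round $z$ down to $e^{\eta i}$ with $i\in\mathbb Z$. Let $i_0$ be the least element of the block containing $i$.
> 6. Put $(\bar z,\bar x)=e^{-\eta i_0}(e^{\eta i},x)$, and output
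> $$\Big(i_0,\quad E(\sqrt T\,\bar x),\quad \big\lfloor\langle g,\bar x\rangle+\mu\sqrt T\,\theta(\bar z)+U\big\rfloor\Big).$$

Rounding moves a point by less than $\eta$. The next two lemmas concern points whose heights are already rounded. We write $n\ge0$ for the difference of their indices, so that $H=\cosh\eta n-1$. We write $Z$ for a standard normal variable.

**Lemma 10.** Rounded points at distance $t$ collide with probability at most $\exp(\sqrt T-T(\cosh t-1))$.

*Proof.* Fix $\mu$. The points can share a block only if $W>n$, which has probability at most $e^{-(1-\mu)TH}$.

Condition on blocks for which they do. Let $1\le z\le w$ be the rescaled heights, and let $\ell$ be the rescaled horizontal distance. The second coordinates agree with probability at most $e^{-T\ell^2/2}$.

Put $\kappa=\sqrt{1-1/(zw)}$. Both $\kappa$ and $2(\theta(w)-\theta(z))/(w-z)$, the latter when $w>z$, are at least $\sqrt{1-1/w}$. Therefore
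$$\kappa\,(\theta(w)-\theta(z))\ge\frac{(w-z)(w-1)}{2w}\ge H .$$
The arguments of the two floor functions differ by $\ell Z+A$, where $A=\mu\sqrt T(\theta(w)-\theta(z))$. By Markov's inequality applied to $e^{-\sqrt T\kappa(\ell Z+A)}$, the third coordinates agree with probability at most
$$\Pr[\ell Z+A<1]\le\exp\big(\sqrt T-\mu TH+T\kappa^2\ell^2/2\big).$$
The product of the three bounds is $\exp(\sqrt T-TH-T\ell^2/(2zw))$. Now apply (1). ∎

For the opposite direction, define
$$\Psi(t)=\min\Big\{s+\tfrac{16}{27}s^2,\ \tfrac{14}{27}\sinh^2t\Big\},\qquad s=\cosh t-1 .$$
This function is increasing, and $\Psi(t)\ge\frac12\sinh^2t=s+\frac12s^2$.

**Lemma 11.** Rounded points at distance $t$ collide with probability at least
$$\exp\big(-(1+\eta)T\Psi(t)-O_\eta(\sqrt T\cosh t)\big).$$

*Proof.* Rescale so that the heights are $1$ and $w=e^{\eta n}$. Let $\ell$ be the horizontal distance, and put $s=\cosh t-1$. We have $n\le t/\eta$, and (1) gives
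$$\ell^2=\sinh^2t-(w-\cosh t)^2\le\sinh^2t. \tag{2}$$

Fix a value of $\mu$, to be chosen below, with $\mu=0$ if $\ell=0$. It is drawn with probability at least $\eta/2$. Given $\mu$, the event that $W=n+1$ and a block starts at the lower point has probability at least $4^{-n-1}e^{-(1-\mu)TH}$. Condition on this event. The first coordinates then agree, and the second coordinates agree with probability at least $\frac12e^{-T\ell^2/2-\sqrt T\ell}$.

With $A=\mu\sqrt T\theta(w)$, the third coordinates agree with probability at least
$$\tfrac12\Pr\big[|\ell Z+A|\le\tfrac12\big]\ \ge\ \tfrac12e^{-A^2/(2\ell^2)}\Pr\big[|\ell Z|\le\tfrac12\big]\ \ge\ \frac{e^{-A^2/(2\ell^2)}}{6(1+\ell)} .$$
The first step shifts the Gaussian density and uses the symmetry of the interval. When $A=0$ we read $A^2/\ell^2$ as $0$. The collision probability is therefore at least $\exp(-TC_\mu-O_\eta(\sqrt T\cosh t))$, where
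$$C_\mu=(1-\mu)H+\frac{\ell^2}2+\frac{\mu^2\theta(w)^2}{2\ell^2}.$$

If $w=1$ or $\ell=0$, then $C_0=s$ and we are done. Otherwise put $v=\ell^2/(w-1)$. Since $\theta(w)^2=(w-1)^3/(4w)$, completing the square gives
$$C_\mu=s+H\,\frac{(v-\mu/2)^2}{v}. \tag{3}$$
If $v<1/2$, choose $\mu\in(2v-\eta,2v]$. Then $C_\mu\le s+H\eta/2\le(1+\eta)\Psi(t)$. If $v\ge1/2$, choose $\mu=1$ and use the following claim, which is proved in Appendix A. ∎

**Claim 12.** If $v\ge1/2$, then $C_1\le\Psi(t)$.

*Proof of Theorem 5.* Take $\eta<r_0/4$. Rounding changes a distance by at most $2\eta$. So for $r,t\ge r_0$,
$$a(r)\le(1+\eta)T\Psi(r+2\eta)+O_\eta\big(\sqrt T\cosh(r+2\eta)\big),\qquad b(t)\ge T\big(\cosh(t-2\eta)-1\big)-\sqrt T .$$
On $[r_0/2,\infty)$, the functions $\log\Psi(t)$ and $\log(\cosh t-1)$ are uniformly continuous, and $\cosh t/\Psi(t)$ is bounded. Choosing first $\eta$ small and then $T$ large gives
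$$\rho(r,c)\le(1+\varepsilon)\frac{\Psi(r)}{\cosh cr-1}\qquad\text{for all }r\ge r_0,\ c>1 .$$
The first assertion follows from $\Psi(r)\le\frac{14}{27}\sinh^2r$.

For the second, let $s=\cosh r-1$ and $c\ge2$. We claim that
$$\frac{\cosh cr-1}{c^2}\ge s+\frac{c^2-1}6s^2 .$$
Indeed, $s^2=\frac12\cosh2r-2\cosh r+\frac32$. For $j\ge1$, the coefficients of $r^{2j}/(2j)!$ on the two sides are therefore
$$1+(c^2-1)\sum_{i=0}^{j-2}c^{2i}\qquad\text{and}\qquad 1+(c^2-1)\sum_{i=0}^{j-2}4^{i},$$
and the first is at least the second. Finally, $(c^2-1)/6\ge16/27$ exactly when $c^2\ge41/9$. ∎

On one octave, the third coordinate is unnecessary and the factor $28/27$ disappears.

**Proposition 13.** For all $\varepsilon,R>0$ and $c\ge2$, there is a scheme with $\rho(r,c)\le(1+\varepsilon)\rho_{\rm hor}(r,c)$ for all $r\in[R/2,R]$.

*Proof.* Put $R'=R-2\eta$, and define the nondecreasing function
$$\sigma(w)=(w-1)\max\{0,\tfrac{w+1}2-\cosh R'\}.$$
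Drop $\mu$ and the third coordinate, and take $\Pr[W=n+1]=2^{-n-1}e^{-T\sigma(e^{\eta n})}$ for $n\ge1$.

Consider rounded points at distance $t$, rescaled to heights $1$ and $w\ge1$, with horizontal distance $\ell$. The horizontal distance used in step 6 is at least $\ell$. As in Lemmas 10 and 11, the collision probability lies between $e^{-TC-O_\eta(\sqrt T\cosh t)}$ and $e^{-TC}$, where
$$C=\sigma(w)+\frac{\ell^2}2=\max\Big\{\frac{\ell^2}2,\ \cosh t-1+(w-1)(\cosh t-\cosh R')\Big\}.$$

A pair at distance at least $cr$ has, after rounding, $t\ge cr-2\eta\ge R'$. Hence $C\ge\cosh(cr-2\eta)-1$.

A pair at distance at most $r$ has, after rounding, $t\le r+2\eta\le R'+4\eta$. By (2) and $w\le e^t$, we get $C\le\frac12\sinh^2(r+2\eta)+O_R(\eta)$.

Choose $\eta$ small and then $T$ large. ∎

**Remark.** Like the main theorems of [9], these results concern the exponent, and we have not optimized evaluation time. For fixed $c$ and a bounded range of radii, the relevant probabilities are bounded below by a constant. In the real case one may then first project the horizontal coordinate to a constant dimension, as in [5, 9], with an arbitrarily small loss in $\rho$. The dimension $d$ then enters the evaluation only through that projection.

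## 4 Lower Bounds

### 4.1 Small approximation factors

**Lemma 14.** Let $q_1,\dots,q_N$ be at distance at most $r$ from $p$, and at distance at least $t$ from each other. If $0<\gamma\le1$ and $N\ge1+1/(\gamma p_1(r))$, then $b(t)\le(2+\gamma)a(r)$.

*Proof.* Let $Y$ count the $q_i$ that collide with $p$, and put $y=\mathbb E[Y]/N\ge p_1(r)$. Any two of these points collide with each other, so
$$N^2y^2-Ny\le\mathbb E[Y(Y-1)]\le N(N-1)p_2(t).$$
Since $1/(N-1)\le\gamma y$, Bernoulli's inequality gives
$$p_2(t)\ge y\Big(y-\frac{1-y}{N-1}\Big)\ge y^2\big(1-\gamma(1-y)\big)\ge y^{2+\gamma}.\qquad∎$$

Define $r^+$ by $\cosh r^+=\cosh^2r$, so that $r<r^+<2r$. Points at distance $r$ from a center, in mutually orthogonal directions, are at distance $r^+$ from each other. A scheme covers all dimensions, so $N$ may be arbitrarily large. Letting $\gamma\to0$ gives
$$b(r^+)\le2a(r). \tag{4}$$

*Proof of Theorem 6(a).* Suppose that $\rho(r,c)\le\lambda\rho_{\rm inv}(r,c)$ on $[R/2,R]$, with $0<\lambda<1$. Put $\beta(t)=b(t)/\log\cosh t$. By $b\le a$ and (4), every $r\in[R/2,R]$ satisfies
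$$\max\{\beta(r),\beta(r^+)\}\le\frac{a(r)}{\log\cosh r}\le\lambda\beta(cr).$$

Let $M$ be the supremum of $\beta$ on $J=[cR/2,cR]$. The hypothesis on $R$ says that $cR\le R^+$. Since $\rho(R,c)<\infty$, we have $0<b(cR)\le2a(R)<\infty$. Hence $0<M<\infty$.

Every $t\in J$ is of the form $r$ or $r^+$ for some $r\in[R/2,R]$: use the first form if $t\le R$, and the second if $t>R$. In both cases $cr\in J$. Thus $M\le\lambda M$, a contradiction. ∎

*Proof of Theorem 7.* Suppose that $\rho(r,c)\le\lambda$ on $[R/2,R]$, with $\lambda>0$. Put $\beta(t)=b(t)/t$, and let $M>0$ be its supremum on $J=[cR/2,cR]$. For $t\in J$ with $t\le R$, we have $\beta(t)\le\lambda c\,\beta(ct)$ and $ct\in J$.

For $t\in J$ with $t>R$, let $r=(t+D)/2$, which lies in $[R/2,R]$. Place $N=\lceil1+Re^{a(R)}\rceil\le2e^{D/2}$ equally spaced points on the circle of radius $r$ about the center of the disk. The distance $t'$ between any two of them satisfies
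$$\sinh\frac{t'}2\ge\sinh r\,\sin\frac\pi N\ge e^{-D/2}\sinh r\ge\sinh\frac t2 .$$
Lemma 14 with $\gamma=1/R$ gives $b(t)\le(2+1/R)a(r)$. In particular $M<\infty$, and
$$\beta(t)\le\lambda c\Big(1+\frac1{2R}\Big)\Big(1+\frac DR\Big)\beta(cr).$$
Take the supremum over $t\in J$ and divide by $M$. ∎

### 4.2 Large approximation factors

**Lemma 15.** Consider a scheme with $a(r)<\infty$ for some $r>0$. There is a concave function $\varphi:(0,\infty)\to[0,\infty)$ with the following properties.

(i) $b(t)\le\varphi(\cosh t-1)$ for all $t>0$.

(ii) For each $w>1$ there is a holomorphic function $F$ on $\{\operatorname{Re}\zeta>0\}$ with $|F(\zeta)|\le e^{-\varphi(2\operatorname{Re}\zeta)/2}$. It satisfies $p_1(t)\le F(s)\le p_2(t)$ whenever $s>0$ and $\cosh t=(1+w^2+2s)/(2w)$.

*Proof.* Let $h$ be the hash function on $\mathbb H^{n+1}$. For a label $\alpha$ and $\xi\in\{0,1\}^n$, let $f_\alpha(\xi)$ be the indicator of $h(1,n^{-1/4}\xi)=\alpha$. Let $g_\alpha(\xi)$ be the indicator of $h(w,n^{-1/4}\xi)=\alpha$. In terms of Fourier coefficients on the cube, define
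$$K_n(\zeta)=\mathbb E_h\sum_{\alpha,I}\hat f_\alpha(I)^2e^{-4\zeta|I|/\sqrt n},\qquad F_n(\zeta)=\mathbb E_h\sum_{\alpha,I}\hat f_\alpha(I)\hat g_\alpha(I)e^{-4\zeta|I|/\sqrt n},$$
where $I$ ranges over subsets of $[n]$.

Parseval's identity gives $\sum\hat f_\alpha(I)^2=\sum\hat g_\alpha(I)^2=1$. So on the right half-plane $|K_n|\le1$, and Cauchy–Schwarz gives $|F_n(\zeta)|^2\le K_n(2\operatorname{Re}\zeta)$. By Hölder's inequality, $K_n$ is log-convex on $[0,\infty)$, with $K_n(0)=1$. By Montel's theorem, $K_n$ converges to a holomorphic function $K$ along a subsequence, which we choose independently of $w$. Along a further subsequence, $F_n$ converges to a holomorphic function $F$.

Fix a real $s>0$. Take $\xi$ uniform, and obtain $\xi'$ by flipping each bit independently with probability $(1-e^{-4s/\sqrt n})/2$. Put $x=n^{-1/4}\xi$ and $x'=n^{-1/4}\xi'$. Then $K_n(s)$ is the collision probability of $(1,x)$ and $(1,x')$, and $F_n(s)$ is that of $(1,x)$ and $(w,x')$.

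The number of flips has mean asymptotic to $2s\sqrt n$ and variance $O(\sqrt n)$. So $\|x-x'\|^2\to2s$ in probability. For $t$ and $s$ related as in (ii), it follows that $F(s')\ge p_1(t)$ for $s'<s$, and that $F(s')\le p_2(t)$ for $s'>s$. Continuity of $F$ gives $p_1(t)\le F(s)\le p_2(t)$. In the same way, $p_1(t)\le K(\cosh t-1)\le p_2(t)$.

Thus $K(s)>0$ for small $s$. Log-convexity gives $K(s)\le K(s')^{s/s'}$ for $s\le s'$, so $K>0$ on all of $(0,\infty)$. Take $\varphi=-\log K$. ∎

*Proof of Theorem 6(b).* We may assume that $a(r)<\infty$. In Lemma 15(ii), take $w=\cosh r$ and $s=\frac12\sinh^2r$, which correspond to $t=r$. We obtain
$$\varphi(\sinh^2r)\le2a(r). \tag{5}$$
Since $\varphi$ is concave and nonnegative, $\varphi(s)/s$ is nonincreasing. By hypothesis, $\cosh cr-1\ge\sinh^2r$. Therefore
$$b(cr)\le\varphi(\cosh cr-1)\le\frac{\cosh cr-1}{\sinh^2r}\cdot2a(r).\qquad∎$$

Theorem 3(b) suggests that $\rho_{\rm all}(c)=1/c^2$ for every $c\ge2$. We now show that this is false.

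**Proposition 16.** There is a $\delta>0$ such that $\rho_{\rm all}(c)\ge\frac14+\delta$ for all $c\in[2,2+\delta]$.

*Proof.* The exponent $\rho(r,c)$ is nonincreasing in $c$. So if the statement fails, then for every integer $j\ge1$ there is a scheme with $\rho(r,c_j)\le\rho_j$ for all $r\ge1/j$, where $c_j=2+1/j$ and $\rho_j=1/4+1/j$. Let $a_j,b_j,\varphi_j$ be the functions of this scheme. By (5) and Lemma 15(i),
$$\varphi_j(\sinh^2r)\le2a_j(r)\le2\rho_j\,b_j(c_jr)\le2\rho_j\,\varphi_j(\cosh c_jr-1)\qquad(r\ge1/j). \tag{6}$$

*Step 1: the limit is linear.* Put $T_j=\varphi_j(1)$. It is positive, since otherwise $\varphi_j$ and $b_j$ would vanish identically. The concave functions $\varphi_j/T_j$ are bounded by $\max(1,s)$. Pass to a subsequence along which they converge locally uniformly on $(0,\infty)$, and call the limit $\varphi$.

Since $\cosh2r-1=2\sinh^2r$, (6) gives $2\varphi(s)\le\varphi(2s)$ for all $s>0$. But $\varphi(s)/s$ is nonincreasing and $\varphi(1)=1$, so $\varphi(s)=s$. The two ends of (6), divided by $T_j$, now have the same limit. Hence, for every $r>0$,
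$$a_j(r)/T_j\to\tfrac12\sinh^2r,\qquad b_j(c_jr)/T_j\to2\sinh^2r. \tag{7}$$

*Step 2: a contradiction from the maximum principle.* Take $F_j$ from Lemma 15(ii) with $w=\cosh1$. Consider the subharmonic functions
$$u_j(\zeta)=\operatorname{Re}\zeta+T_j^{-1}\log|F_j(\zeta)|.$$
They have three properties.

- Uniformly on compact subsets of the half-plane, $u_j(\zeta)\le\operatorname{Re}\zeta-\varphi_j(2\operatorname{Re}\zeta)/(2T_j)\to0$.
- At $s_*=\frac12\sinh^21$, which corresponds to $t=1$, we have $u_j(s_*)\ge s_*-a_j(1)/T_j\to0$ by (7).
- Put $r_*=\frac13\log w$ and $\tau=2\sinh^2r_*$, so that $\tau<s_*$. Every real $s>0$ corresponds to a distance $t>\log w\ge c_jr_*$. So $u_j(s)\le s-b_j(c_jr_*)/T_j$. By (7), for large $j$ we have $u_j\le-\tau/3$ on the segment $L=[\tau/4,\tau/2]$.

Choose an open disk $\Omega$ that contains $L$ and $s_*$, with closure inside the half-plane. Let $\omega>0$ be the harmonic measure of $L$ in $\Omega\setminus L$, seen from $s_*$. By the maximum principle, the first and third properties give $u_j(s_*)\le-\omega\tau/3+o(1)$. This contradicts the second property. ∎

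*Proof of Theorem 3.* Let $c<2$. Theorem 4 gives $\rho_{\rm all}(c)\le1/c$. For all large $R$ we have $\cosh cR\le\cosh^2R$. So Theorem 6(a) gives $\rho_{\rm oct}(c)\ge\min_{R/2\le r\le R}\rho_{\rm inv}(r,c)$, which tends to $1/c$ as $R\to\infty$. This proves (a).

Let $c\ge2$. Theorem 6(b) gives $\rho_{\rm oct}(c)\ge\lim_{R\to0}\rho_{\rm hor}(R,c)=1/c^2$. The upper bound in (b) follows from Proposition 13, and the upper bounds in (c) and (d) from Theorem 5. The strict inequality in (d) is Proposition 16. ∎

Real hyperbolic space embeds isometrically in the complex and quaternionic spaces of Section 2. Together with Theorem 4, this shows that Theorem 3(a) holds for those spaces as well.

## 5 Conclusion

For a hash family that must work across radii, the optimal exponent in high-dimensional hyperbolic space is $1/c$ below $c=2$. At $c=2$ it drops to the Euclidean value $1/c^2$. This description is exact on an octave of radii, and it is exact on all radii outside the interval $2\le c<\sqrt{41}/3$.

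We have not determined $\rho_{\rm all}(c)$ inside that interval. There we know it to within $4\%$, and we know that $1/c^2$ is not the answer near $c=2$. We do not claim that $\sqrt{41}/3$ is the true endpoint. The case $c\ge2$ in complex and quaternionic hyperbolic spaces is also left open.

## Appendix A. Proof of Claim 12

Put $k=w-1>0$, so that
$$\ell^2=kv,\qquad H=\frac{k^2}{2w},\qquad s=\frac{k(v+k)}{2w}.$$
We will use twice that $(y+k)^2\ge y^2+2yk\ge y^2w$ for $0\le y\le2$.

**The bound $C_1\le s+\frac{16}{27}s^2$.** By (3),
$$\frac{C_1-s}{s^2}=\frac{2w\,(v-\frac12)^2}{v\,(v+k)^2}.$$

- If $\frac12\le v\le2$, this is at most $2(v-\frac12)^2/v^3$. That function has maximum $16/27$, attained at $v=3/2$.
- If $v\ge2$, then $(v+k)^2=((v-1)+w)^2\ge4(v-1)w$. So the ratio is at most
$$\frac{(v-\frac12)^2}{2v(v-1)}=\frac12+\frac1{8v(v-1)}\le\frac9{16}<\frac{16}{27}.$$

**The bound $C_1\le\frac{14}{27}\sinh^2t$.** We have $w-\cosh t=k-s=k(w+1-v)/(2w)$. The definition of $C_1$ and (2) give
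$$2C_1=\ell^2\Big(1+\frac k{4wv^2}\Big),\qquad \sinh^2t=\ell^2\Big(1+\frac{k(w+1-v)^2}{4w^2v}\Big).$$
So $2C_1\le\sinh^2t$ whenever $v(w+1-v)^2\ge w$.

- If $\frac12\le v\le1$, then $v(w+1-v)^2=v((2-v)+k)^2\ge v(2-v)^2w\ge w$. The last step holds because $v(2-v)^2$ is log-concave and at least $1$ at both endpoints.
- If $1\le v\le w$, then $v(w+1-v)\ge w$ and $w+1-v\ge1$, so the condition holds again.
- If $v>w$, then $\dfrac k{4wv^2}\le\dfrac{w-1}{4w^3}\le\dfrac1{27}$, where the last function is largest at $w=3/2$. Hence $2C_1\le\frac{28}{27}\ell^2\le\frac{28}{27}\sinh^2t$. ∎
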